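# Attenuating waves in nonlinear lattices: Proof of finite mean free paths for anharmonic phonons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Liu, Hänggi, Wu and Li defined the mean free path of an anharmonic phonon through the spatial decay of the response to a weak periodic force, and found it to be finite in simulations. We prove finiteness for the infinite, purely Hamiltonian dynamics of self-similar lattices. These include the purely quartic, Hertzian and Toda lattices and the FPU-αβ lattices with $\beta=\alpha^2/3$. At every temperature and nonzero frequency, the response exists and decays at least as a stretched exponential in the distance. The effective mean free path is finite, except possibly at isolated frequencies. Outside a set of frequencies of vanishing density, it diverges at low frequency with an exponent between 1 and 2. For general FPU and $\phi^4$ lattices, we prove that a linear phase with a temperature-dependent wavenumber forces attenuation. An exactly solvable limit shows that the decay need not be exponential.

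## I. Introduction

A phonon in a harmonic lattice travels forever. Nonlinear forces are expected to give it a finite mean free path (MFP), and the kinetic picture of heat conduction rests on this expectation. When the nonlinearity is strong, however, even the meaning of the MFP is unclear.

Liu *et al.* [1] gave an operational definition with their "tuning fork experiment". One particle is driven weakly at frequency $\omega$, and the averaged response $\chi_n(\omega)$ is recorded $n$ sites away. The slope of its phase gives a wavenumber, and the decay of its amplitude gives the MFP. Their simulations indicate exponential decay for the Fermi–Pasta–Ulam (FPU)-β and $\phi^4$ lattices, and stretched exponential decay for the FPU-αβ lattice. For FPU-β, the fitted MFP diverges at long wavelength with an exponent near 1.70.

Later work on MFPs and damping rates relies on simulation [2,3] or on nonlinear fluctuating hydrodynamics [4]. The exponent 5/3 has been established within the phonon Boltzmann equation [5]. Derivations of wave kinetics from the FPU dynamics require vanishing nonlinearity [6]. The rigorous thermodynamic-limit estimates surveyed in Ref. [7] bound relaxation times from below, so they do not show that a wave is damped. For the integrable Toda lattice, equilibrium fluctuations have recently been controlled on large space and time scales [8].

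To our knowledge, then, the literature contains no proof that the response at a fixed frequency is attenuated in a translation-invariant Hamiltonian lattice with fixed, smooth nonlinear forces. Even the existence of $\chi_n(\omega)$, which involves an integral over all times, has been an assumption.

Here we prove both for a class of lattices. The results (i) concern the infinite lattice, with no noise, disorder or ergodic hypothesis, (ii) hold at any temperature, and (iii) cover all nonzero frequencies.

Two ingredients are classical: mechanical similarity [9], and propagation bounds obtained from partial dynamics and stationarity [10,11]. Using dilations to prove smoothness of a resolvent is also familiar from quantum scattering theory [12]. Our main step is a bound on temperature derivatives of *all* orders, which we convert into attenuation in space.

## II. Attenuating anharmonic phonons

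We consider the infinite lattice

$$
H=\sum_j\Big[\frac{p_j^2}{2}+V(r_j)+U(x_j)\Big],\qquad r_j=x_{j+1}-x_j ,
$$

in equilibrium at temperature $T=1/b$. For $U=0$ the pairs $(r_j,p_j)$ are independent, with density proportional to

$$
\exp\{-b[p^2/2+V(r)]-hr\}.
$$

The pressure $hT$ may take any value for which this density is normalizable.

The force acts on particle 0. Put

$$
S_n(t)=b\,\langle p_n(t)p_0(0)\rangle,\qquad R_n(z)=\int_0^\infty e^{-zt}S_n(t)\,dt\quad(\operatorname{Re}z>0).
$$

With the force switched on adiabatically, the susceptibility and the effective MFP of Ref. [1] are

$$
\chi_n(\omega)=\lim_{s\downarrow0}R_n(s+i\omega),\qquad
\ell_{\rm eff}(\omega)=\sum_{n\ge0}\frac{|\chi_n(\omega)|}{|\chi_0(\omega)|}. \tag{1}
$$

In the harmonic lattice $|\chi_n|$ is independent of $n$ inside the phonon band, so $\ell_{\rm eff}=\infty$ there.

### A. Self-similar lattices

We call a lattice *self-similar* if $U=0$ and $V$ is one of the following.

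| Lattice | $V(r)$ | $\theta$ | $a=1/(1+2\theta)$ |
|---|---|---|---|
| Power law, $q>2$ | $A_\pm\lvert r\rvert^q$ for $\pm r\ge0$ | $\frac12-\frac1q$ | $\frac{q}{2q-2}$ |
| Toda | $e^{-r}$ | $\frac12$ | $\frac12$ |
| Inverse power, $q>0$ | $r^{-q}$ on $r>0$ | $\frac12+\frac1q$ | $\frac{q}{2q+2}$ |

Here $A_\pm\ge0$ are not both zero. Frequencies at energy $E$ scale as $E^\theta$.

The first row contains the Hertzian chain ($a=5/6$) and the purely quartic lattice ($a=2/3$), which is the high-temperature limit of the FPU lattices. It also contains the FPU-αβ lattice with $\beta=\alpha^2/3>0$, because

$$
\frac{r^2}{2}+\frac{\alpha r^3}{3}+\frac{\alpha^2r^4}{12}=\frac{(1+\alpha r)^4-1-4\alpha r}{12\alpha^2}
$$

and the linear term only shifts the pressure. This lattice passes from nearly harmonic to strongly nonlinear as $T$ increases.

Below, $C$ and $c$ denote positive constants that may change from line to line.

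**Theorem 1.** *For a self-similar lattice in any equilibrium state, $\chi_n(\omega)$ exists and is infinitely differentiable at every $\omega>0$. With $w=\min(\omega,1)$,*

$$
|\chi_n(\omega)|\le C\,w^{-4}\exp\!\big[-c\,(w^2|n|)^{a}\big]\qquad\text{for all }n. \tag{2}
$$

*The constants depend only on the potential and the state.*

**Theorem 2.** *For the same lattices, $\ell_{\rm eff}(\omega)$ is finite at every $\omega>0$ where $\chi_0(\omega)\ne0$. The zeros of $\chi_0$, if any, are isolated. For each $\epsilon>0$,*

$$
\omega^{-1+\epsilon}\le\ell_{\rm eff}(\omega)\le\omega^{-2-\epsilon} \tag{3}
$$

*holds on a fraction of the interval $[s,2s]$ that tends to one as $s\to0$.*

The heuristic picture is as follows. A segment of $n$ sites has relative temperature fluctuations of order $n^{-1/2}$. The travel time across it therefore fluctuates by $n^{1/2}$, and the averaged wave is lost once $\omega^2n\gg1$. The proofs do not assume this picture.

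### B. Generalization to FPU and $\phi^4$ lattices

The lattices simulated in Ref. [1] belong to two families:

- the FPU lattices, $V=r^2/2+\alpha r^3/3+\beta r^4/4$ and $U=0$, with any $\alpha$ and $\beta>0$;
- the $\phi^4$ lattice, $V=r^2/2$ and $U=x^4/4$.

For these we set $\theta=1/4$. Since simulations use a finite observation time, we take times $\tau_n=O(n)$, independent of $T$, and define

$$
\chi_n^\tau(T)=\int_0^{\tau_n}e^{-i\omega t}S_n(t)\,dt .
$$

The frequency and, for FPU, the pressure are held fixed.

**Theorem 3.** *Consider any FPU lattice or the $\phi^4$ lattice. Suppose that near $T_0$ one has $\chi^\tau_n=|\chi^\tau_n|e^{i\phi_n}$, with $\phi_n$ continuous in $T$ and*

$$
\phi_n(T)=-n\,k(T)+o(n^{4/5})\quad\text{uniformly in }T .
$$

*If $k'(T_0)$ exists and is nonzero, then $|\chi_n^\tau(T_0)|\le\exp(-cn^{4/5})$ for all large $n$.*

Reference [1] tests the linear phase and the decaying amplitude separately. Theorem 3 shows that the first observation forces attenuation whenever the wavenumber varies with temperature.

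## III. Analytical details

This section applies to all the lattices above. Constants are locally uniform in the equilibrium state, and $\|\cdot\|_l$ is the $L^l$ norm in that state.

Add a constant so that $V\ge0$, and put $e_j=p_j^2/2+V(r_j)+U(x_j)$. We use three properties.

1. For $E\ge1$, $|V''|\le CE^{2\theta}$ on the smallest interval containing $\{V\le E\}$. The same holds for $U$.
2. $|V'|$ and $|U'|$ are bounded by constant multiples of powers of $1+V$ and $1+U$.
3. $\langle e^{2\delta e_j}\rangle<\infty$ for some $\delta>0$.

These follow by inspection, except for property 3 in the $\phi^4$ lattice, which is checked in Sec. III B.

### A. Propagation of disturbances

For a finite interval $\Lambda$, let $p_j^\Lambda(t)$ denote the motion in which the particles outside $\Lambda$ are frozen. This flow conserves phase volume, energy and the total length of the bonds involved. It therefore preserves the equilibrium state.

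For $t\ge0$ and integers $E\ge1$, define

$$
\bar t=1+t,\qquad N_E(t)=\lceil E+K\bar tE^\theta\rceil,\qquad \Lambda_E=[-N_E,N_E].
$$

The next lemma is a quantitative form of the argument in Refs. [10,11].

**Lemma 1.** *There is a $K$, depending only on the potentials, such that for every finite interval $\Lambda\supset\Lambda_E$,*

$$
\|p_0^\Lambda(t)-p_0^{\Lambda_E}(t)\|_4\le C\bar t\,e^{-cE}. \tag{4}
$$

*Proof.* Write $N=N_E$. Along either flow,

$$
\sup_{t'\le t}e^{\delta e_j(t')}\le e^{\delta e_j(0)}+\delta\int_0^t|\dot e_j|\,e^{\delta e_j}\,dt' .
$$

By stationarity, properties 2 and 3 and the Cauchy–Schwarz inequality, the right side has mean at most $C\bar t$.

Let $B$ be the event that $e_j(t')>E$ for some $|j|\le N+1$ and $t'\le t$ in either flow. Markov's inequality gives $\operatorname{Prob}(B)\le CN\bar te^{-\delta E}$. Both momenta in Eq. (4) are Maxwellian. By Hölder's inequality, $B$ contributes at most $C\operatorname{Prob}(B)^{1/8}\le C\bar te^{-cE}$.

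Outside $B$, let $d_j$ be the difference between the two positions of particle $j$. Then $|d_j|\le2\sqrt{2E}\,t$ for $|j|\le N+1$. For $|j|\le N$ we have $d_j(0)=\dot d_j(0)=0$, and property 1 gives

$$
|\ddot d_j|\le\Omega^2\max_{|i-j|\le1}|d_i|,\qquad \Omega=CE^\theta .
$$

Integrate twice and iterate $N$ times from the boundary inward. One further integration gives

$$
|\dot d_0(t)|\le2\sqrt{2E}\,\frac{(\Omega t)^{2N+2}}{(2N)!}.
$$

Choose $K$ so that $\Omega t\le N/4$. Since $N\ge E$, the right side is then at most $\sqrt E\,N^2e^{-2N}\le Ce^{-E}$. ∎

Thus $p_j^\Lambda(t)$ converges in $L^4$ as $\Lambda\uparrow\mathbb Z$, which defines the infinite dynamics. Its correlations inherit stationarity and time-reversal symmetry, and they are translation invariant. In particular $S_n=S_{-n}$ and $|S_n|\le1$. Each $S_n$ is Lipschitz in $t$, since the forces have finite variance.

### B. Derivatives with respect to the equilibrium state

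**Lemma 2.** *Let the state depend real-analytically on a parameter $v$. Let $m,E\ge0$ be integers such that either $E=0$ or $N_E(t)<|n|$. Then $S_n(t)$ is smooth in $v$, and*

$$
|\partial_v^mS_n(t)|\le C^{m+1}\,\bar t\,\big[m(m+\bar t\,m^\theta)\big]^{m/2}e^{-cE}. \tag{5}
$$

*For $m=0$ the bracketed factor is 1. The constants do not depend on $m,E,n,t$.*

*Proof.* We work at $v=0$.

*Step 1: complex states.* Let $W_v$ be the density of the state $v$ relative to the state $0$, restricted to $M$ consecutive sites. We claim that it continues analytically to a disk $|v|\le v_0$, independent of $M$, with

$$
\langle|W_v|^2\rangle\le Ce^{CM|v|^2}. \tag{6}
$$

For $U=0$, $W_v$ is a product of $M$ independent factors. Each is an analytic $L^2$-valued function of $v$, has mean one, and equals one at $v=0$. Its mean square modulus is therefore $1+O(|v|^2)$, which proves Eq. (6).

For the $\phi^4$ lattice this argument covers the momenta. For the positions, use the transfer kernel

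$$
\mathcal T_b(x,x')=e^{-b[U(x)/2+V(x'-x)+U(x')/2]} .
$$

It is Hilbert–Schmidt and analytic in $b$. At a real $b_0$ its largest eigenvalue is simple. This eigenvalue $\kappa_b$ and its eigenfunction $\psi_b$, normalized by $\int\psi_b^2=1$, continue analytically near $b_0$. The density of $M$ consecutive positions is

$$
\kappa_b^{1-M}\,\psi_b(x_1)\prod_{j<M}\mathcal T_b(x_j,x_{j+1})\,\psi_b(x_M).
$$

In the eigenvalue equation, apply Cauchy–Schwarz for an upper bound and restrict to $|x'|\le1$ for a lower bound. This gives

$$
|\psi_b(x)|\le Ce^{-\operatorname{Re}b\,U(x)/2},\qquad \psi_{b_0}(x)\ge c\,e^{-b_0U(x)/2-b_0x^2}.
$$

The first bound proves property 3. Together they show that $g=|\psi_b|^2/\psi_{b_0}$ is bounded in $L^2(dx)$ for $b$ near $b_0$.

With $b'=2\operatorname{Re}b-b_0$, the positions contribute to $\langle|W_v|^2\rangle$ the factor

$$
\Big(\frac{\kappa_{b_0}}{|\kappa_b|^2}\Big)^{M-1}\int g\,\mathcal T_{b'}^{M-1}g\,dx\le C\Big(\frac{\kappa_{b_0}\kappa_{b'}}{|\kappa_b|^2}\Big)^{M-1}.
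$$

The first-order terms in the last ratio cancel, so it equals $1+O(|b-b_0|^2)$. Equation (6) follows.

*Step 2: local observables.* Let $G$ depend on at most $M$ consecutive sites, with $M\ge m\ge1$. By Eq. (6),

$$
|\langle G\rangle_v|=|\langle GW_v\rangle|\le Ce^{CM|v|^2}\|G\|_2 .
$$

Cauchy's estimate on the circle $|v|=v_0\sqrt{m/M}$ gives

$$
\big|\partial_v^m\big(b_v\langle G\rangle_v\big)\big|_{v=0}\le C^{m+1}(mM)^{m/2}\|G\|_2. \tag{7}
$$

*Step 3: summation over scales.* Put $F_0=0$ and $F_J=p_0^{\Lambda_J}(t)\,p_{-n}(0)$ for $J\ge1$. Let $G_J=F_{J+1}-F_J$. These observables do not depend on the state. By Lemma 1,

$$
S_n(t)=b\sum_{J\ge0}\langle G_J\rangle,\qquad \|G_J\|_2\le C\bar te^{-cJ}.
$$

If $N_{J+1}<|n|$, then $\langle G_J\rangle=0$ in every state, because $p_{-n}$ is centered and independent of the other factor. All remaining terms have $J\ge E$. This settles the case $m=0$.

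For $m\ge1$, each remaining $G_J$ depends on at most $2N_{J+1}+3$ consecutive sites. With $\theta'=\max(1,\theta)$, we may use Eq. (7) with

$$
M=\max(m,\,2N_{J+1}+3)\le C(m+\bar tm^\theta)(1+J/m)^{\theta'} .
$$

Now $(1+J/m)^{\theta'm/2}\le C^me^{cJ/2}$, so summing over $J\ge E$ gives Eq. (5). The estimates are uniform for nearby real states, which justifies differentiating term by term. ∎

## IV. Bounding the mean free paths

### A. Self-similar lattices: proof of Theorem 1

*Scaling.* Given a solution and $\lambda>0$, define

$$
\tilde p_j(t)=\lambda^{1/2}p_j(\lambda^\theta t),\qquad \tilde r_j(t)=\lambda^{1/2-\theta}r_j(\lambda^\theta t).
$$

For the Toda lattice use $\tilde r_j(t)=r_j(\lambda^\theta t)-\ln\lambda$ instead. Substitution into

$$
\dot r_j=p_{j+1}-p_j,\qquad \dot p_j=V'(r_j)-V'(r_{j-1})
$$

shows that this is again a solution. The same holds for each $\Lambda$-dynamics.

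The map multiplies energies by $\lambda$ and sends the state $(b,h)$ to $(b/\lambda,\,h\lambda^{\theta-1/2})$. Hence

$$
S_n(\lambda^\theta t;\,b,h)=S_n(t;\,b/\lambda,\,h\lambda^{\theta-1/2}). \tag{8}
$$

Set $\lambda^\theta=1+v$. This requires $\theta\ne0$, and it is the step that fails for the harmonic lattice. Equation (8) shows that $S_n$ is smooth for $t>0$, with

$$
t^mS_n^{(m)}(t)=\partial_v^mS_n(t)\big|_{v=0}.
$$

For $t\ge m\ge1$, Lemma 2 therefore gives

$$
|S_n^{(m)}(t)|\le C^{m+1}\,\bar t\,\big(3m^{1+\theta}/t\big)^{m/2}e^{-cE}.
$$

Fix $0<w\le1$ and put $t_m=A\,m^{1+\theta}/w^2$ for $m\ge0$. If the constant $A\ge1$ is large enough, then for all $m\ge0$,

$$
|S_n^{(m)}(t)|\le C\,\bar t\,w^m e^{-m-cE}\qquad(t\ge t_m), \tag{9}
$$

with $E$ as in Lemma 2.

*A convergent series for the response.* For $\operatorname{Re}z>0$ and $|z|\ge w$, integrate by parts once on $[t_1,\infty)$, once more on $[t_2,\infty)$, and so on. This yields

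$$
R_n(z)=\sum_{m\ge0}z^{-m}\left[\int_{t_m}^{t_{m+1}}e^{-zt}S_n^{(m)}(t)\,dt+\frac{e^{-zt_{m+1}}}{z}\,S_n^{(m)}(t_{m+1})\right]. \tag{10}
$$

The remainder after $m$ steps is $z^{-m}\int_{t_m}^\infty e^{-zt}S_n^{(m)}dt$, which tends to zero by Eq. (9).

On the closed set $\operatorname{Re}z\ge0$, $|z|\ge w$, term $m$ of the series is at most

$$
C\,t_{m+1}^2\,e^{-m-cE}, \tag{11}
$$

provided that $E=0$ or $N_E(t_{m+1})<|n|$.

Taking $E=0$ proves uniform convergence on that set. Each derivative in $z$ costs only a factor polynomial in $m$. Since $w$ is arbitrary, $R_n$ and all its derivatives extend continuously to the imaginary axis away from 0. This proves existence and smoothness of $\chi_n$.

*Attenuation.* Let $E_*=\lfloor\eta(w^2|n|)^a\rfloor$, with $\eta$ a small constant. If $E_*\ge1$, then

$$
N_{E_*}(t_{E_*})\le CE_*^{1+2\theta}w^{-2}\le C\eta^{1/a}|n|<|n| .
$$

For $m<E_*$ we may thus take $E=E_*$ in Eq. (11). For $m\ge E_*$ we take $E=0$ and use $e^{-m}\le e^{-m/2-E_*/2}$. In all cases,

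$$
|R_n(z)|\le Ce^{-cE_*}\sum_{m\ge0}t_{m+1}^2e^{-m/2}\le Cw^{-4}e^{-c(w^2|n|)^a}. \tag{12}
$$

Setting $z=i\omega$ and $w=\min(\omega,1)$ proves Eq. (2). ∎

### B. Self-similar lattices: proof of Theorem 2

*Finiteness.* By Eq. (2), $\sum_n|\chi_n(\omega)|<\infty$ for every $\omega>0$. It remains to examine the denominator in Eq. (1).

Since $S_0$ is a normalized autocorrelation function, there is a probability measure $\sigma$ such that

$$
\operatorname{Re}R_0(s+i\omega)=\int\frac{s\,\sigma(d\nu)}{s^2+(\omega-\nu)^2}\ge c(\omega)\,s\qquad(0<s\le1).
$$

If $R_0(i\omega)=0$, this forces $R_0'(i\omega)\neq0$. The zeros are therefore isolated.

*A sum rule.* The centered forces $f_j=V'(r_j)-\langle V'\rangle$ are orthogonal and have equal variances. Momentum balance and stationarity give

$$
\sum_{|n|\le M}S_n(t)=1+b\int_0^t\big\langle(f_M-f_{-M-1})\,p_0(-t')\big\rangle\,dt' .
$$

This holds first for large $\Lambda$, and then in the limit. The last term is bounded by $Ct$. By Bessel's inequality and dominated convergence, it vanishes as $M\to\infty$.

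Hence $\sum_nR_n(z)=1/z$. By Eq. (12) this extends to $z=i\omega$. Since $\chi_n=\chi_{-n}$,

$$
\sum_{n\ge0}|\chi_n(\omega)|\ge\frac1{2\omega}. \tag{13}
$$

*The driven particle.* We next show that

$$
c\le R_0(s)\le C\qquad(0<s\le1). \tag{14}
$$

It suffices to prove this uniformly for large $\Lambda$. Let $\mathcal L$ be the skew-adjoint generator of the $\Lambda$-dynamics, and put

$$
Q(u)=\langle u\,s(s^2-\mathcal L^2)^{-1}u\rangle ,
$$

so that $R_0(s)$ is the limit of $b\,Q(p_0)$. Let $M=\lceil1/s\rceil$ and $g_j=\max(0,1-|j|/M)$.

For the lower bound take $u=\sum_jg_jp_j$. Then $\mathcal Lu=\sum_j(g_j-g_{j+1})f_j$, so $\|u\|_2^2\le CM$ and $\|\mathcal Lu\|_2^2\le C/M$. Cauchy–Schwarz gives

$$
T^2=\langle p_0u\rangle^2\le Q(p_0)\big(s\|u\|_2^2+s^{-1}\|\mathcal Lu\|_2^2\big)\le C\,Q(p_0).
$$

For the upper bound put $\bar p=M^{-1}\sum_{j=1}^Mp_j$ and $Y=\sum_{j\ge0}g_j(r_j-\langle r\rangle)$. Then $p_0=\bar p-\mathcal LY$, and

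$$
Q(p_0)\le2s^{-1}\|\bar p\|_2^2+2s\|Y\|_2^2\le C .
$$

*Passage to real frequencies.* We use Kolmogorov's inequality. If $F$ is analytic with $\operatorname{Re}F\ge0$ in the right half plane, and $0<\gamma<1$, then

$$
\frac1s\int_s^{2s}|F(i\omega)|^\gamma\,d\omega\le\frac{5\pi}{\cos(\pi\gamma/2)}\,|F(s)|^\gamma. \tag{15}
$$

Indeed, $\operatorname{Re}F^\gamma$ is harmonic and at least $\cos(\pi\gamma/2)|F|^\gamma$. It dominates the Poisson integral of its boundary values, and the Poisson kernel at $s$ is at least $1/(5\pi s)$ on $[s,2s]$.

The functions $S_0\pm S_n$ are proportional to the autocorrelations of $p_0\pm p_n$. Thus $R_0\pm R_n$ have nonnegative real part, and $|R_n(s)|\le R_0(s)$. The function $1/R_0$ also has nonnegative real part. By Eqs. (14) and (15), the averages of $|\chi_n|^\gamma$ and $|\chi_0|^{-\gamma}$ over $[s,2s]$ are bounded uniformly in $n$ and $s\le1$.

Fix $\eta>0$ and put $L=s^{-2-\eta}$. For small $s$, Eq. (2) gives $\sum_{n>L}|\chi_n|\le1$ throughout $[s,2s]$. For the other terms use $(\sum|\chi_n|)^\gamma\le\sum|\chi_n|^\gamma$ and Markov's inequality. Outside a fraction $O(s^{\gamma\eta})$ of $[s,2s]$,

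$$
\sum_{0\le n\le L}|\chi_n|\le s^{-\eta}L^{1/\gamma},\qquad s^\eta\le|\chi_0|\le s^{-\eta}.
$$

Together with Eq. (13), this gives

$$
\tfrac14\,s^{-1+\eta}\le\ell_{\rm eff}\le2\,s^{-2\eta-(2+\eta)/\gamma}.
$$

Choosing $\eta$ small and $\gamma$ close to 1 proves Eq. (3). ∎

### C. FPU and $\phi^4$ lattices: proof of Theorem 3

Equation (8) is no longer available, but Lemma 2 is. We use it to show that a response whose phase winds rapidly with $T$ must be small.

Let $m=\lfloor\eta n^{4/5}\rfloor$ with $\eta>0$ fixed, and put

$$
I=[T_0,T_0+\Delta],\qquad \Delta=\frac{4\pi m}{n|k'(T_0)|}.
$$

Since $\Delta\to0$, the phase changes across $I$ by $4\pi m(1+o(1))$ in absolute value. For large $n$, the real function

$$
g(T)=\operatorname{Re}\big[e^{-i\phi_n(T_0)}\chi_n^\tau(T)\big]=|\chi_n^\tau(T)|\cos[\phi_n(T)-\phi_n(T_0)]
$$

therefore has at least $m$ distinct zeros in $I$. The remainder formula for polynomial interpolation at these zeros gives

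$$
|\chi_n^\tau(T_0)|=|g(T_0)|\le\frac{\Delta^m}{m!}\,\sup_I|g^{(m)}| .
$$

Apply Lemma 2 with $v=T-T_0$, $E=0$ and $\theta=1/4$, and integrate over $t\le\tau_n=O(n)$. The result is

$$
\sup_I|g^{(m)}|\le C^{m+1}n^2\,(n\,m^{5/4})^{m/2}.
$$

Using $m!\ge(m/e)^m$, we obtain

$$
|\chi_n^\tau(T_0)|\le Cn^2\left(\frac{C\,m^{5/8}}{|k'(T_0)|\sqrt n}\right)^m\le Cn^2\left(\frac{C\eta^{5/8}}{|k'(T_0)|}\right)^m .
$$

For small $\eta$ the last bracket is below $1/e$, which proves the theorem. ∎

### D. Hard-point lattice

One may ask whether scaling symmetry could force a pure exponential in Eq. (2). The chain of equal-mass hard points shows that it cannot do so by itself. This chain is the $q\to\infty$ limit of the inverse-power family, and it obeys Eq. (8) with $\theta=1/2$.

**Proposition.** *For hard points at unit temperature and density, and fixed $\omega>0$,*

$$
\ln|\chi_n(\omega)|=-\tfrac34(\omega n)^{2/3}+O(n^{1/3})\qquad(n\to\infty). \tag{16}
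$$

*Proof.* We use Jepsen's mapping to free trajectories that exchange labels when they cross. The time correlations are known from this mapping [13,14]. We derive the form needed here.

Let $P_n(t)$ be the probability that the free trajectory starting from particle 0 carries label $n$ at time $t$. The derivative $\partial x_n(t)/\partial p_0$ equals $t$ on that event and vanishes otherwise. Gaussian integration by parts gives $\langle x_n(t)p_0\rangle=tP_n(t)$. Hence $R_n=-z\,\partial_z\hat P_n$, where the hat denotes the Laplace transform.

The other trajectories form a Poisson process. Given $p_0=y$, the label therefore performs a random walk, with downward and upward rates

$$
\nu_-(y)=\int_0^\infty u\,\varphi(y+u)\,du,\qquad \nu_+(y)=y+\nu_-(y),
$$

where $\varphi$ is the standard Gaussian density. For $n\ge0$ its Green's function is $\rho^n/D$, with

$$
\Sigma=z+\nu_++\nu_-,\qquad D=\sqrt{\Sigma^2-4\nu_+\nu_-},\qquad \rho=\frac{2\nu_+}{\Sigma+D},
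$$

and $D>0$ for $z>0$. For real $y$ we have $|D|\ge|z|$ and $|\rho|\le1$. We may thus let $z\to i\omega$ to get

$$
\chi_n(\omega)=z\int\varphi(y)\,\rho^n\,\frac{nD+\Sigma}{D^3}\,dy,\qquad z=i\omega .
$$

In the sector $0\le\arg y\le\pi/6$, the entire function $\nu_-$ is $O(e^{-|y|^2/4})$. For $|y|\ge y_0$ with $y_0$ large, the integrand is therefore analytic there, and

$$
\rho=\frac{y}{y+z}\big[1+O(e^{-|y|^2/4})\big],\qquad |\rho|<1 .
$$

Deform $[y_0,\infty)$ into the arc $|y|=y_0$ followed by the ray $\arg y=\pi/6$.

On $(-\infty,y_0]$, $\rho$ is the Fourier transform of a first-passage density, so $|\rho|<1$. Also $\rho\to0$ as $y\to-\infty$. This half line and the arc thus contribute $O(e^{-cn})$. On the ray $|\rho|\le e^{-c/|y|}$, so the part with $|y|\le n^{1/4}$ contributes $O(e^{-cn^{3/4}})$.

On the rest of the ray, the integrand equals

$$
z(n+1)\,\varphi(y)\,\frac{y^n}{(y+z)^{n+2}}
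$$

with relative error $O(e^{-c\sqrt n})$. For $y=\xi e^{i\pi/6}$, its exponent is

$$
-\frac{y^2}{2}-n\ln\Big(1+\frac zy\Big)=-e^{i\pi/3}\Big(\frac{\xi^2}{2}+\frac{\omega n}{\xi}\Big)+O\Big(\frac n{\xi^2}\Big).
$$

The leading term has a nondegenerate saddle at $\xi=(\omega n)^{1/3}$, where its real part attains its unique maximum along the ray. The correction moves the saddle by $O(1)$ and changes the exponent by $O(n^{1/3})$. The saddle-point method gives the modulus stated in Eq. (16). All discarded terms are smaller by a factor $O(e^{-c\sqrt n})$. ∎

## V. Summary and discussion

For self-similar lattices, the attenuation seen in the tuning fork experiment follows from Hamilton's equations. The response exists at every nonzero frequency and temperature, and it decays faster than any power of the distance. The same proof covers integrable and nonintegrable members of the class.

The window in Eq. (3) is probably optimal for the class as a whole. Ballistic scaling suggests the exponent 1 for the Toda lattice. Fluctuating hydrodynamics [4] suggests 2 for an even potential at zero pressure, and 3/2 in the generic case. We have not proved these individual values.

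Three limitations remain. First, the three lattices simulated in Ref. [1] are not self-similar. For them we have proved only Theorem 3, which takes the observed linear phase as its hypothesis. Second, we do not claim that the exponents $a$ and $4/5$ are sharp. Particular lattices may attenuate exponentially, although the hard-point chain does not. Third, $\ell_{\rm eff}$ measures the decay of the *averaged* wave, which includes loss of phase. Its finiteness does not by itself bound the thermal conductivity, as its validity for the ballistic Toda lattice illustrates.
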